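\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\IM}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness by reflection for the Helmholtz equation\\ in a 2-D open waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ciraolo and Magnanini proved that the Helmholtz equation in a straight open waveguide has at most one solution whose guided and non-guided components satisfy a radiation condition of Rellich type. We give a short proof of their theorem by Green's formula. Applied to a square integrable solution and its mirror image, the formula shows that the $L^2$ norm is the same on all cross-sections, so that the solution vanishes. No transform of the equation, spectral analysis or pointwise growth estimate is needed.

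We also show that a variant of the reflection gives uniqueness under a weaker, averaged radiation condition.
\end{abstract}

\section{The uniqueness problem for an open waveguide}\label{sec:intro}

For $k>0$, the equation $\Delta u+k^2u=f$ does not determine $u$, even among functions that vanish at infinity. The outgoing solution is selected by Sommerfeld's radiation condition, one of whose integral forms, due to Rellich \cite{Re}, reads in the plane
\begin{equation}\label{rellich}
\int_0^\infty\!\!\int_{\de B_R}|\de_\nu u-iku|^2\,d\ell\,dR<\infty .
\end{equation}
Here $B_R$ is the open disc of radius $R$ about the origin and $\nu$ is the outward normal.

A straight open waveguide is described by the equation
\begin{equation}\label{helm}
Lu:=\Delta u+k^2n(x)^2u=f,\qquad (x,z)\in\RR^2,
\end{equation}
where $n$ is real, bounded and measurable, and equals a constant $n_{cl}>0$ for $|x|>h$. Such a medium may carry guided modes, which travel along the $z$-axis without decay and violate \eqref{rellich}. Ciraolo and Magnanini therefore split $u$ into its guided components and a remainder, and imposed on each part a condition like \eqref{rellich}, with its own wavenumber. Their main theorem \cite[Theorem 2.3]{CM} says that this gives uniqueness. They also verified the condition for the solution constructed in \cite{MS}.

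Their uniqueness proof starts with pointwise bounds on a homogeneous solution and its $x$-derivative. These come from weighted estimates in \cite{CM1}, third order Sobolev regularity and imbedding theorems, and are used to show that each component is again a solution. Rellich's flux identity then places the components in $L^2(\RR^2)$. Finally, the equation is Fourier transformed in $z$, and the square integrable solutions of the resulting family of ordinary differential equations are determined.

Later works treat more general media with heavier tools. Ciraolo \cite{Ci} allows small perturbations and a weaker radiation condition; his proof, for bounded solutions, rests on uniform asymptotics of the Green's function. Square integrable solutions in perturbed guides and junctions are excluded in \cite{We,BDHC,ABFH} by generalized Fourier transforms and analyticity. Networks of guides are studied microlocally in \cite{EM,EMQV}.

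The purpose of this paper is to prove the theorem of \cite{CM} (Theorem \ref{thm:main} below) by elementary means. Let $w$ be the difference of two solutions. The proof consists of three integrations by parts:
\begin{itemize}
\item[(i)] pairing $w$ with a guided profile shows that each of its components solves the homogeneous equation;
\item[(ii)] pairing a component with its complex conjugate shows that it is square integrable;
\item[(iii)] pairing it with the mirror image of its conjugate shows that it is zero.
\end{itemize}
The reduction (i)--(ii) is that of \cite{CM}, and the identity in (ii) goes back to \cite{Re}. In (i), however, we put all derivatives on the test function, and this removes the pointwise bounds together with the theory behind them. The main change is (iii), where one line of computation replaces the Fourier transform and the study of the transverse equation. The conclusion of (iii) is of course known, and pairing a mode with a reflected mode is the classical way to obtain orthogonality relations in waveguides (see \cite{Co,SL}). We have not found this device used to prove uniqueness.

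The proof is contained in \S\ref{sec:main}. In \S\ref{sec:weak}, which is not needed for it, we use the reflection to weaken the radiation condition.

\section{A proof of the uniqueness theorem by Green's formula}\label{sec:main}

\subsection{Preliminaries}

We write $V(x)=k^2n(x)^2$ and $\beta_0=kn_{cl}$, and understand equations in the sense of distributions. The guided modes are $e_l(x)e^{\pm i\beta_lz}$, $l=1,\dots,M$, where $\beta_l>\beta_0$ and the profiles $e_l$ are the real, $L^2$-normalized solutions of
\begin{equation}\label{mode}
e_l''+Ve_l=\beta_l^2e_l\quad\text{in }\RR .
\end{equation}
(In \cite{CM}, $e_l$ is denoted by $e(\cdot,\gamma_l)$. The case $M=0$ is allowed.) On each half-line $\pm x>h$, the function $e_l$ is a multiple of $e^{-\kappa_l|x|}$, with $\kappa_l=(\beta_l^2-\beta_0^2)^{1/2}$. Hence
\begin{equation}\label{decay}
|e_l|+|e_l'|+|e_l''|\le Ce^{-\kappa_l|x|}\quad\text{a.e. in }\RR .
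\end{equation}

For $s\in\RR$, let $L^{2,s}(\RR^2)$ be the space of functions $u$ with $(1+x^2+z^2)^{s/2}u\in L^2(\RR^2)$. The components of such a function are
\begin{equation}\label{components}
u_l(x,z)=e_l(x)\int_\RR u(\xi,z)e_l(\xi)\,d\xi\quad(1\le l\le M),
\qquad u_0=u-\sum_{l=1}^Mu_l .
\end{equation}
They belong to $L^2_\loc(\RR^2)$, by \eqref{decay} and the Cauchy--Schwarz inequality.

We use three textbook facts.
\begin{itemize}
\item[(A)] \emph{Regularity} \cite{Fo}. If $w$ and $\Delta w$ are in $L^2_\loc(\RR^2)$, then $w\in H^2_\loc(\RR^2)$. If they are in $L^2(\RR^2)$, then $w\in H^2(\RR^2)$.

\item[(B)] \emph{Green's formula} \cite{Gr}. Let $\Omega$ be a bounded convex domain or a half-plane. If $v,w\in H^2(\Omega)$ and $Lv=Lw=0$, then
\[
\int_{\de\Omega}(v\,\de_\nu w-w\,\de_\nu v)\,d\ell=\int_\Omega(v\Delta w-w\Delta v)\,dx\,dz=0 .
\]

\item[(C)] \emph{The coarea formula} \cite{EG}. If $d:\RR^2\to\RR$ is locally Lipschitz (for instance, convex) and $g\ge0$ is measurable, then
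$\int_{\RR^2}g\,|\nabla d|\,dx\,dz=\int_\RR\int_{\{d=R\}}g\,d\ell\,dR$.
\end{itemize}

\subsection{The theorem and two lemmas}

Fix convex functions $d_0,\dots,d_M:\RR^2\to\RR$ that are coercive, that is, tend to $+\infty$ at infinity, and put $\Omega_R^{(l)}=\{d_l\le R\}$. The radiation condition of \cite{CM} is
\begin{equation}\label{rad}
\sum_{l=0}^M\int_0^\infty\!\!\int_{\de\Omega_R^{(l)}}|\de_\nu u_l-i\beta_lu_l|^2\,d\ell\,dR<\infty ,
\end{equation}
where it is understood that the inner integrals are defined for almost every $R$.

\begin{theorem}[Ciraolo--Magnanini]\label{thm:main}
Let $s\in\RR$. Two solutions of \eqref{helm} that belong to $L^{2,s}(\RR^2)$ and satisfy \eqref{rad} coincide.
\end{theorem}

\begin{remark}
Theorem 2.3 of \cite{CM} is the case $s<-1$, $d_0=\dots=d_M$. The version with different families is Remark 2.4 there.
\end{remark}

The proof rests on two lemmas. The first one is the reflection argument.

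\begin{lemma}\label{lem:mirror}
If $w\in L^2(\RR^2)$ and $Lw=0$, then $w=0$.
\end{lemma}

\begin{proof}
Since $\Delta w=-Vw$, we have $w\in H^2(\RR^2)$ by (A). Thus $m(z)=\int_\RR|w(x,z)|^2dx$ is integrable and absolutely continuous, and can be differentiated under the integral sign for almost every $z$.

For $a\in\RR$, let $v(x,z)=\overline{w(x,2a-z)}$. Then $Lv=0$, because $V$ is real and independent of $z$. On the line $z=a$ we have $v=\bar w$ and $v_z=-\bar w_z$. So (B), in the half-plane $\{z<a\}$, gives
\[
0=\int_\RR(\bar w\,w_z+w\,\bar w_z)(x,a)\,dx=m'(a)
\]
for almost every $a$. Being constant and integrable on $\RR$, the function $m$ is zero.
\end{proof}

The second lemma is Rellich's flux argument, as in \cite[Lemma 2.5]{CM}. We include the passage from level curves to area integrals, which is left implicit there.

\begin{lemma}\label{lem:flux}
Let $w\in L^2_\loc(\RR^2)$ satisfy $Lw=0$, let $\beta>0$, and let $\Omega_R=\{d\le R\}$ with $d$ convex and coercive. There is $\rho>0$ such that, for all large $T$,
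\begin{equation}\label{flux}
\int_{\Omega_T\setminus B_\rho}|w|^2\,dx\,dz\le\frac{\rho}{\beta^2}\int_0^T\!\!\int_{\de\Omega_R}|\de_\nu w-i\beta w|^2\,d\ell\,dR .
\end{equation}
\end{lemma}

\begin{proof}
Put $R_0=1+|d(0)|$. For $R>R_0$, the set $\Omega_R$ is the closure of a bounded convex domain with boundary $\{d=R\}$. By (A), we may apply (B) with $v=\bar w$, and we get $\IM\int_{\de\Omega_R}\bar w\,\de_\nu w\,d\ell=0$. Hence
\begin{equation}\label{square}
\int_{\de\Omega_R}|\de_\nu w-i\beta w|^2\,d\ell=\int_{\de\Omega_R}\big(|\de_\nu w|^2+\beta^2|w|^2\big)\,d\ell .
\end{equation}
Choose $\rho$ so that $d>R_0$ outside $B_\rho$. On each ray from the origin, $d$ is convex and gains at least $1$ within distance $\rho$, so its slope is at least $1/\rho$ from there on. Thus $\rho|\nabla d|\ge1$ a.e. outside $B_\rho$. By (C), the left side of \eqref{flux} is then at most $\rho\int_{R_0}^T\int_{\de\Omega_R}|w|^2\,d\ell\,dR$ for $T>R_0$, and \eqref{square} completes the proof.
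\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The difference $w$ of the two solutions belongs to $L^{2,s}(\RR^2)$, solves $Lw=0$ and satisfies \eqref{rad}. For $l\ge1$, write its component as $w_l=e_l(x)W_l(z)$, according to \eqref{components}.

We have $\int_{\RR^2}w\,L\varphi=0$ for every compactly supported $\varphi\in H^2(\RR^2)$. Take $\varphi=\chi(x/r)e_l(x)\eta(z)$, where $\chi,\eta\in C_0^\infty(\RR)$ and $\chi=1$ near $0$. By \eqref{decay}, for all $r\ge1$ the integrand is bounded by $C|w|e^{-\kappa_l|x|}$, which is integrable on $\RR\times\operatorname{supp}\eta$ by the Cauchy--Schwarz inequality. Letting $r\to\infty$ and using \eqref{mode}, we obtain
\[
0=\int_{\RR^2}w\,L(e_l\eta)\,dx\,dz=\int_\RR W_l\,(\eta''+\beta_l^2\eta)\,dz .
\]
Therefore $Lw_l=e_l\,(W_l''+\beta_l^2W_l)=0$ for $l\ge1$, and $Lw_0=0$ by subtraction.

Now let $0\le l\le M$. By \eqref{rad} and Lemma \ref{lem:flux}, with $T\to\infty$, we have $w_l\in L^2(\RR^2)$. By Lemma \ref{lem:mirror}, $w_l=0$. Hence $w=w_0+\dots+w_M=0$. \qed

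\section{The reflection also works under an averaged condition}\label{sec:weak}

The families used in \cite{CM} are discs, squares and neighbourhoods of a segment. All of them are sublevel sets of globally Lipschitz functions, and for such families the integral in \eqref{rad} need not converge.

\begin{theorem}\label{thm:weak}
If $d_0,\dots,d_M$ are also globally Lipschitz, then Theorem \ref{thm:main} remains true with \eqref{rad} replaced by
\begin{equation}\label{radweak}
\lim_{T\to\infty}\frac1T\sum_{l=0}^M\int_0^T\!\!\int_{\de\Omega_R^{(l)}}|\de_\nu u_l-i\beta_lu_l|^2\,d\ell\,dR=0 .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{radweak} is an averaged form of conditions like those in \cite{Ci}, where the inner integrals tend to zero. Boundedness of the averages would not suffice: for $n\equiv1$ and discs, they are bounded for the homogeneous solution $J_0(k\sqrt{x^2+z^2})$.
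\end{remark}

We need a sharper form of Lemma \ref{lem:mirror}. An odd reflection produces a solution that vanishes on a line, and to it we apply Rellich's identity for the Dirichlet problem in a half-plane (see \cite{Re,EL}).

\begin{lemma}\label{lem:sharp}
If $w\in L^2_\loc(\RR^2)$, $Lw=0$ and $\int_{B_r}|w|^2=o(r)$ as $r\to\infty$, then $w=0$.
\end{lemma}

\begin{proof}
We may assume that $w$ is real. Fix $a\in\RR$ and set $v(x,z)=w(x,a+z)-w(x,a-z)$. Then $v\in H^2_\loc(\RR^2)$, $Lv=0$ and $\int_{B_r}v^2=o(r)$. Let $\psi\in C_0^\infty(B_2)$ be non-negative and equal to $1$ on $B_1$, and put $\psi_r=\psi(\cdot/r)$. Since $\frac12\Delta(v^2)=|\nabla v|^2-Vv^2$, we have
\[
\int_{B_r}|\nabla v|^2\le\int_{\RR^2}\big(V\psi_r+\tfrac12\Delta\psi_r\big)v^2=o(r).
\]
Since $V$ does not depend on $z$, we also have
\[
\de_x(2v_xv_z)+\de_z(v_z^2-v_x^2+Vv^2)=2v_z\,Lv=0 .
\]
Multiply this by $\psi_r$ and integrate by parts over $\{z<0\}$. On the line $z=0$ we have $v=v_x=0$ and $v_z=2w_z(\cdot,a)$, so
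\[
4\int_{-r}^rw_z(x,a)^2\,dx\le\frac Cr\int_{B_{2r}}\big(|\nabla v|^2+v^2\big)\longrightarrow0\qquad(r\to\infty).
\]
As $a$ is arbitrary, $w$ depends only on $x$. Then $2r\int_{-r}^rw^2\,dx\le\int_{B_{2r}}w^2=o(r)$, and so $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The difference $w$ of two solutions satisfies \eqref{radweak}, and $Lw_l=0$ for $0\le l\le M$, as in \S\ref{sec:proof}. If $\Lambda$ is a Lipschitz constant of $d_l$, then $B_r\subset\Omega_T^{(l)}$ for $T=d_l(0)+\Lambda r$. Lemma \ref{lem:flux} thus gives $\int_{B_r}|w_l|^2=o(r)$, and Lemma \ref{lem:sharp} gives $w_l=0$.
\end{proof}

\end{document}
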